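\documentclass[aps,prd,10pt,amsmath,amssymb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Fast-forwarding interacting Bloch oscillations in a diatomic tight-binding model on quantum computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the interacting few-body dynamics of a diatomic tight-binding chain in a static electric field can be exponentially fast-forwarded. For a fixed number $q$ of particles on $N=2^\Gamma$ sites, evolution for time $t$ is implemented with operator-norm error $\epsilon$ on $q\Gamma+1$ qubits by $O\big(\Gamma+(L/\ln L)^{2q}\big)$ gates, where $L\sim\ln(t/\epsilon)$. This holds for every nonzero field, all hopping and contact interaction strengths, and every input state. Earlier circuits have a size at least linear in $t$ or in $N$. The construction is a product of only three exponentials. It rests on a new confinement bound: from any initial configuration, the ordered particle positions move by only $O(\ln t/\ln\ln t)$ sites. For two weakly interacting particles we also prove that $\Omega\big(\Gamma+\ln T/(\ln\ln T)^2\big)$ gates are needed to reach all times up to $T$.
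\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Real-time evolution is a natural task for a quantum computer. Its cost is measured by the number of qubits that hold the state and the number of gates that evolve it. For a few particles the first number can be made small by storing each position in binary \cite{AL}. The second usually grows at least linearly with the evolution time, and for general Hamiltonians this is unavoidable \cite{BACS}. The exceptions are called {\em fast-forwardable}. Known examples include commuting, quadratic and permutation-invariant Hamiltonians \cite{AA,GSS}.

Guo, Park and Lee \cite{GPL} applied the binary encoding, which they call the statevector basis representation, to Bloch oscillation on a diatomic chain of $N=2^\Gamma$ sites. They gave Trotter circuits for one particle on $\Gamma$ qubits and for two interacting particles on $2\Gamma$ qubits. Their interaction circuit has $N$ factors, and the whole step is repeated $t/\delta t$ times. They suspected circuit depth as the main cause of the poor hardware results beyond two qubits. Interaction-picture algorithms \cite{LW,BBMN} bring the cost down to $t\,\mathrm{polylog}(Nt/\epsilon)$ for error $\epsilon$, which is still linear in time. Direct synthesis of the evolution matrix \cite{SBM} has a cost independent of time, but polynomial in $N$.

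We show that in a static field $F\ne0$ both dependences can be made polylogarithmic at once. With one qubit added to the registers of Ref.~\cite{GPL}, any fixed number $q$ of interacting particles can be evolved with
\begin{equation}
O\!\left(\Gamma+\Big(\frac{L}{\ln L}\Big)^{2q}\right)\ \text{gates},\qquad L=3+\ln\frac{1+|Ft|}{\epsilon}. \label{main}
\end{equation}
To our knowledge this is the first exponential fast-forwarding of an interacting Stark chain. The argument has four steps:
\begin{itemize}
\item build an almost conserved quantity from the energies of all subsets of particles, and deduce that the particles spread at most logarithmically in time;
\item replace the full evolution by three evolutions of chains cut into short blocks;
\item implement each of the three on the low-order position bits, controlled by equality tests on the high-order bits;
\item show that neither the term $\Gamma$ nor the growth with $\ln t$ can be removed.
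\end{itemize}

The first step goes beyond what is known about Stark localization with interactions. De~Roeck, Hannani, Lerose and Vandenbosch \cite{DHLV} proved that the few-body spectrum is pure point. As they stress, this does not imply dynamical localization, and it gives no bound uniform in the initial state. Shang, Kim and Kuwahara \cite{SKK} proved one-sided confinement on a half-line from the total dipole. They also obtained a logarithmic light cone for initially well-separated particles, valid below the separation scale. A circuit must also work when particles collide or form clusters, and our bound covers these cases.

Several ideas are borrowed. That dipole conservation limits the expansion of a cluster is familiar from models where the conservation is exact \cite{MKH,Poz}. Exponential weights go back to Combes and Thomas \cite{CT}. Block decompositions of time evolution are due to Osborne \cite{Osb} and to Haah, Hastings, Kothari and Low \cite{HHKL}. Ehrenberg {\em et al.} \cite{Ehr} obtained circuits of size sublinear in time for many-body localized systems, assuming quasi-local integrals of motion.

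Section~\ref{sec:model} defines the model and proves confinement. The circuits are built in Sec.~\ref{sec:circuits}, and upper and lower bounds on their size follow in Sec.~\ref{sec:counts}. We conclude in Sec.~\ref{sec:summary}. Two appendices treat the periodic boundary and the two-particle spectrum.

\section{Two-band tight-binding model in a static field}\label{sec:model}

\subsection{Statevector basis representation of $q$-particle states}

Each particle occupies a $\Gamma$-qubit register with basis $\ket{l}$, $0\le l<N$. We take $\Gamma\ge2$ and the periodic boundary condition $\ket{N}=\ket{0}$. The Hamiltonian is
\begin{equation}
H=\sum_{i=1}^q h^{(i)}+V\sum_{i<j}\delta_{ij},\qquad
h=-\sum_{l=0}^{N-1}\tau_l\big(\ket{l}\bra{l+1}+\ket{l+1}\bra{l}\big)+F\sum_{l=0}^{N-1} l\,\ket{l}\bra{l}. \label{H}
\end{equation}
Here $\delta_{ij}$ projects onto configurations in which particles $i$ and $j$ share a site. In the diatomic model, $\tau_l=\Delta_a/4$ for even $l$ and $\tau_l=\Delta_b/4$ for odd $l$. For $q=1,2$ this is the Hamiltonian of Ref.~\cite{GPL} with a static field, the case simulated there. Since $H$ commutes with permutations and does not act on spin, our bounds also hold for bosons and for spin-$\frac12$ fermions.

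We measure energy in units of $F$, so that $F=1$, and write $U(t)=e^{-iHt}$. In this section the $\tau_l$ are arbitrary real numbers with $|\tau_l|\le\tau$. In particular, any set of bonds may be removed. Put
\begin{equation}
\kappa_0=1+2q\tau+q^2|V|.
\end{equation}
The letters $C,c$ denote positive constants that depend only on $q,\tau,V$ and may change from line to line.

\subsection{Confinement on an open chain}

For a configuration $x=(x_1,\dots,x_q)$, let $x_{(1)}\le\dots\le x_{(q)}$ be the ordered positions. Define
\begin{equation}
D(x,y)=\max_k|x_{(k)}-y_{(k)}|.
\end{equation}

\begin{theorem}\label{thm:open}
On an open chain of any length, for all $t$ and all $x,y$ with $D=D(x,y)\ge1$,
\begin{equation}
|\bra{y}U(t)\ket{x}|\le 3^q\,(1+2q^2|Vt|)^{q-1}\Big(\frac{8eq\kappa_0}{D}\Big)^{D/2}. \label{open}
\end{equation}
\end{theorem}

We prove a more general statement, which will also serve for the periodic chain. Let particle $i$ live on a finite interval of integers, with position operator $X_i$ and an arbitrary Hermitian one-particle Hamiltonian $h^{(i)}$. For $A\subseteq\{1,\dots,q\}$ put
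\begin{equation}
X_A=\sum_{i\in A}X_i,\qquad H_A=\sum_{i\in A}h^{(i)}+V\sum_{i<j;\ i,j\in A}\delta_{ij}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\mu,\kappa>0$. Suppose that for every $A$ there is a Hermitian operator $G_A$ that acts only on the particles in $A$, commutes with $H_A$, and satisfies
\begin{equation}
\|e^{sX_A}(G_A-X_A)e^{-sX_A}\|\le\kappa e^{|s|}\qquad\text{for } |s|\le\mu. \label{hyp}
\end{equation}
Then
\begin{equation}
|\bra{y}U(t)\ket{x}|\le3^q(1+2q^2|Vt|)^{q-1}\exp\!\Big[4q\kappa e^{\mu}-\frac{\mu}{2}D(x,y)\Big]. \label{key}
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: energy compared with position.} This step is the estimate used for the total dipole in Ref.~\cite{SKK}. The matrix $Y(s)=e^{sX_A}e^{-sG_A}$ obeys
\[
Y'(s)=-e^{sX_A}(G_A-X_A)e^{-sX_A}\,Y(s).
\]
Gr\"onwall's inequality gives $\|Y(\pm\mu)\|\le B$, where $B=\exp(\kappa e^\mu)$. Since $e^{-\mu G_A}=Y(\mu)^\dagger e^{-\mu X_A}$ and $e^{-\mu X_A}=Y(-\mu)e^{-\mu G_A}$, every vector $\phi$ satisfies
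\begin{equation}
B^{-1}\|e^{-\mu X_A}\phi\|\le\|e^{-\mu G_A}\phi\|\le B\,\|e^{-\mu X_A}\phi\|. \label{compare}
\end{equation}

{\em Step 2: an almost conserved quantity.} Fix $t$ and define $R>0$ by
\begin{equation}
e^{\mu R}=B^4(1+2q^2|Vt|). \label{R}
\end{equation}
Call a real sequence $b_0,\dots,b_q$ {\em admissible} if
\begin{equation}
b_{k-1}-2b_k+b_{k+1}\ge2R\qquad(0<k<q). \label{adm}
\end{equation}
For such a sequence set $w_A=e^{\mu(b_{|A|}-X_A)}$ and $g_A=e^{\mu(b_{|A|}-G_A)}$. With $\psi=U(s)\ket{x}$, define
\begin{equation}
Z(s)=\sum_A\|g_A\psi\|^2,\qquad W(s)=\sum_Aa_A,\qquad a_A=\|w_A\psi\|^2 .
\end{equation}
By Eq.~\eqref{compare}, $B^{-2}W\le Z\le B^2W$.

The operator $g_A$ commutes with $H_A$ and with $H_{A^c}$. Only the interaction between $A$ and its complement contributes to the derivative, so
\begin{equation}
|Z'|\le2|V|\sum_A\sum_{i\in A,\,j\notin A}\|g_A\delta_{ij}\psi\|\,\|g_A\psi\|
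\le2|V|B^2\sum_A\sum_{i\in A,\,j\notin A}\|w_A\delta_{ij}\psi\|\sqrt{a_A}. \label{Zprime}
\end{equation}
On the range of $\delta_{ij}$ we have $X_{A\setminus i}+X_{A\cup j}=2X_A$. There Eq.~\eqref{adm} gives
\[
w_A^2\le e^{-2\mu R}\,w_{A\setminus i}\,w_{A\cup j}\le\tfrac12e^{-2\mu R}\big(w_{A\setminus i}^2+w_{A\cup j}^2\big).
\]
All these operators are diagonal, and therefore
\begin{equation}
\|w_A\delta_{ij}\psi\|\sqrt{a_A}\le e^{-\mu R}\Big(\frac{a_{A\setminus i}+a_{A\cup j}}{4}+\frac{a_A}{2}\Big).
\end{equation}
For fixed $(i,j)$, the sum of the bracket over the sets $A$ with $i\in A$, $j\notin A$ is at most $W$. Hence $|Z'|\le2q^2|V|B^4e^{-\mu R}Z$. By Eq.~\eqref{R}, $Z(t)\le eZ(0)$, and so
\begin{equation}
W(t)\le eB^4\,W(0). \label{W}
\end{equation}

{\em Step 3: choice of the sequence.} Let $S_k(x)=x_{(1)}+\dots+x_{(k)}$, with $S_0=0$. Let $b(x)$ be the largest admissible sequence with $b_k\le S_k(x)$ for all $k$. Equivalently, $b_k(x)-Rk^2$ is the greatest convex minorant of $S_k(x)-Rk^2$.

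Use $b=b(x)$ in Step 2. Every $w_A$ is at most $1$ at $x$, so $W(0)\le2^q$. Put $\eta=\max_k[b_k(x)-S_k(y)]$. Taking for $A$ the $k$ leftmost particles of $y$, with the maximizing $k$, gives $W(t)\ge e^{2\mu\eta}|\bra{y}U(t)\ket{x}|^2$.

The sequence $b(x)-\eta$ is admissible and lies below $S(y)$, so it lies below $b(y)$. Thus $\eta\ge\max_k[b_k(x)-b_k(y)]$. Exchanging $x$ with $y$ and $t$ with $-t$ leaves the modulus of the amplitude unchanged. With Eq.~\eqref{W} we obtain
\begin{equation}
|\bra{y}U(t)\ket{x}|\le3^qB^2e^{-\mu\eta_*},\qquad\eta_*=\max_k|b_k(x)-b_k(y)|. \label{eta}
\end{equation}

{\em Step 4: return to positions.} The increments of $S_k(x)-Rk^2$ are $u_k=x_{(k)}-R(2k-1)$. They satisfy $u_j\le u_k+2R(k-j)$ for $j\le k$. Given $k\ge1$, let $m<k\le m'$ be consecutive points at which the minorant touches the sequence, and let $\sigma$ be its slope between them. Then $\sigma$ is at most the mean of $u_{m+1},\dots,u_k$, and at least the mean of $u_k,\dots,u_{m'}$. It follows that $|\sigma-u_k|\le(q-1)R$, that is,
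\[
|b_k(x)-b_{k-1}(x)-x_{(k)}|\le(q-1)R .
\]
The same holds for $y$, so $D(x,y)\le2\eta_*+2(q-1)R$. Inserting this and Eq.~\eqref{R} in Eq.~\eqref{eta} proves Eq.~\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Take $G_A=H_A$. Each hop changes $X_A$ by $\pm1$ and the interaction is diagonal, so Eq.~\eqref{hyp} holds with $\kappa=\kappa_0$ for every $\mu$. If $D>8q\kappa_0$, choose $e^\mu=D/(8q\kappa_0)$. Otherwise the right side of Eq.~\eqref{open} exceeds $1$.
\end{proof}

\subsection{Confinement on the periodic chain}

On the ring the potential jumps across the bond from $N-1$ to $0$, and $G_A=H_A$ no longer satisfies Eq.~\eqref{hyp} uniformly in $N$. A suitable $G_A$ is constructed in Appendix~\ref{app:ring}. Let $d(x,y)$ be the Hausdorff distance, along the ring, between the sets of sites occupied in $x$ and in $y$. The result of the appendix is the following.

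\begin{lemma}\label{lem:ring}
Let $C_0=\max(8\kappa_0,24q^2)$. If $\mu\ge1$ and $N\ge C_0e^\mu$, then
\begin{equation}
|\bra{y}U(t)\ket{x}|\le C(1+|t|)^q\exp\!\big[Ce^\mu-c\mu\,d(x,y)\big]. \label{ring}
\end{equation}
\end{lemma}

We need a consequence in operator norm: an empty region stays empty, and bonds inside it can be removed.

\begin{lemma}\label{lem:empty}
Let $\Sigma$ be any set of sites and $\rho$ an integer with $1\le\rho\le N$. Let $P_k$ project onto configurations with no particle within distance $k\rho+1$ of $\Sigma$. Let $\tilde U$ be the evolution with all bonds touching $\Sigma$ removed. Then for $k\ge0$ and $|s|\le|t|$,
\begin{equation}
\|(1-P_k)U(s)P_{k+1}\|\le\delta,\qquad\|(U(s)-\tilde U(s))P_1\|\le\delta,\qquad\delta=C(1+|t|)^{q+1}\rho^{-c\rho}.
\end{equation}
\end{lemma}

\begin{proof}
By enlarging $C$ we may assume $\rho\ge C_0^2$. Then Lemma~\ref{lem:ring} applies with $e^\mu=\sqrt\rho$. Let $U_>$ keep the entries of $U(s)$ with $d(x,y)>\rho$. For a given $x$, at most $(3qr)^q$ configurations $y$ have $d(x,y)=r\ge1$. Bounding the norm by row and column sums gives
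\[
\|U_>\|\le C(1+|t|)^qe^{C\sqrt\rho}\sum_{r>\rho}(3qr)^q\rho^{-cr/2}\le C(1+|t|)^q\rho^{-c'\rho}
\]
for some $c'>0$. The first claim follows because $(1-P_k)U(s)P_{k+1}=(1-P_k)U_>P_{k+1}$.

The removed hopping $H-\tilde H$ has norm at most $2q\tau$ and vanishes on the range of $P_0$. The second claim follows from the case $k=0$ of the bound just proved and Duhamel's formula,
\[
U(s)-\tilde U(s)=-i\int_0^s\tilde U(s-s')(H-\tilde H)U(s')\,ds' . \qedhere
\]
\end{proof}

\section{Quantum circuits of long-time evolution in statevector basis representation}\label{sec:circuits}

With confinement established, we turn to the circuits. We first split the evolution into three factors and then implement each factor exactly.

\subsection{A product formula with three factors}

Let $M=2^m$ with $4\le M\le N$. Let $T_1$ be the hopping of all particles on the bonds $(l-1,l)$ with $l\equiv0\pmod M$. Let $T_2$ be the same for $l\equiv M/2\pmod M$. Define
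\begin{equation}
U_1=e^{-i(H-T_1)t},\qquad U_2=e^{-i(H-T_2)t},\qquad U_{12}=e^{-i(H-T_1-T_2)t}.
\end{equation}
These evolve chains cut into blocks of length $M$, $M$ and $M/2$. The forward-backward-forward pattern below is that of Ref.~\cite{HHKL}, where it is repeated for every unit of time. Here it is used once.

\begin{theorem}\label{thm:three}
For all $N$, $M$ and $t$,
\begin{equation}
\|U(t)-U_1U_{12}^\dagger U_2\|\le C(1+|t|)^{q+1}M^{-cM}. \label{three}
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=\lfloor M/(18(q+1))\rfloor$. By enlarging $C$ we may assume $\rho\ge2$. For $j=0,\dots,q$ let
\[
\Sigma_j=\{l:\ l\equiv j(6\rho+3)+3\rho+1 \pmod{M/2}\}.
\]
Since $(q+1)(6\rho+3)\le M/2$, the neighborhoods of radius $3\rho+1$ of these $q+1$ sets are disjoint. In every configuration at least one of them is empty. Hence $1=\sum_jQ_j$, where $Q_j$ is a diagonal projector dominated by the projector $P_3$ that belongs to $\Sigma_j$. It suffices to bound the error on the range of $P_3$ for one $\Sigma=\Sigma_j$.

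Let a tilde denote removal of the bonds touching $\Sigma$. The ring then falls apart into the isolated sites of $\Sigma$ and segments between them. Terms of the Hamiltonian on different pieces commute: either they act on different particles, or their product vanishes in both orders. Each segment contains exactly one bond of $T_1$ or of $T_2$. On a segment with a bond of $T_1$, the factors of $\tilde U_1$ and $\tilde U_{12}^\dagger$ cancel, and the factor of $\tilde U_2$ equals that of $\tilde U$. On a segment with a bond of $T_2$, the roles of $\tilde U_1$ and $\tilde U_2$ are exchanged. On the isolated sites all four evolutions agree. Thus, exactly,
\begin{equation}
\tilde U(t)=\tilde U_1\tilde U_{12}^\dagger\tilde U_2 .
\end{equation}

Lemma~\ref{lem:empty} applies to all four Hamiltonians. Write
\[
U_1U_{12}^\dagger U_2-\tilde U_1\tilde U_{12}^\dagger\tilde U_2
=(U_1-\tilde U_1)U_{12}^\dagger U_2+\tilde U_1(U_{12}^\dagger-\tilde U_{12}^\dagger)U_2+\tilde U_1\tilde U_{12}^\dagger(U_2-\tilde U_2).
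\]
We have $\|(1-P_2)U_2P_3\|\le\delta$ and $\|(1-P_1)U_{12}^\dagger U_2P_3\|\le2\delta$. On the range of $P_3$ the three terms therefore have norms at most $5\delta$, $3\delta$ and $\delta$. Also $\|(U-\tilde U)P_3\|\le\delta$. Summing over $j$ bounds the total error by $10(q+1)\delta$.
\end{proof}

The same argument gives a Lieb-Robinson bound. For identical particles, let $O_1,O_2$ be number-conserving operators of norm at most $1$, supported on sets of sites at distance $r\ge1$. On the whole $q$-particle sector,
\begin{equation}
\|[U(t)^\dagger O_1U(t),O_2]\|\le C(1+|t|)^{q+1}r^{-cr}. \label{LR}
\end{equation}
To see this, put $\rho=\lfloor r/(18(q+1))\rfloor$ and let $\Sigma_j$ be the sites at distance $j(6\rho+3)+3\rho+2$ from the support of $O_1$. Both operators commute with $P_0,\dots,P_3$. On the range of $P_3$ we may thus replace $U$ by $\tilde U$ with error $O(\delta)$, and the commutator then vanishes.

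On an open chain, Eq.~\eqref{LR} also holds for a nearest-neighbor density interaction. One replaces $2R$ by $2R+1$ in Eq.~\eqref{adm}, which multiplies Eq.~\eqref{key} by $e^{\mu(q-1)/2}$ and still implies Eq.~\eqref{ring}. An empty site still decouples its two sides. This removes the separation condition, the projections and the restriction on $r$ from the logarithmic light cone in Corollary 3.1 of Ref.~\cite{SKK}, at the price of a higher power of $t$ and a decay constant that depends on $q$.

\subsection{Quantum circuits of the block evolutions}

We return to the diatomic hoppings and count arbitrary one- and two-qubit gates. Three known exact constructions are used:
\begin{enumerate}
\item[(a)] any unitary on $n$ qubits costs $O(4^n)$ gates and no ancilla \cite{SBM};
\item[(b)] a NOT with $n$ controls costs $O(n)$ gates, given one borrowed qubit in an arbitrary state \cite{Bar};
\item[(c)] adding $1$ modulo $2^n$ costs $O(n)$ gates, given one borrowed qubit \cite{Gid}.
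\end{enumerate}

Write $l_i=Mc_i+r_i$. The low $m$ bits hold the position $r_i$ inside a block, and the high bits hold the block label $c_i$. The operator $H-T_1$ conserves all labels. For given labels it equals
\begin{equation}
M\sum_ic_i+\sum_ih_M^{(i)}+V\sum_{i<j;\ c_i=c_j}\delta_{r_i,r_j}, \label{block}
\end{equation}
where $h_M$ is the one-particle Hamiltonian of an open chain of $M$ sites. The operator $H-T_1-T_2$ has the same form with $M/2$ in place of $M$.

For $H-T_2$ we first add $M/2$ modulo $N$ to every position, and undo this at the end. By (c) the shifts cost $O(q\Gamma)$ gates. Since $M/2$ is even, they preserve the alternation of the hoppings. In the shifted variables $H-T_2$ is Eq.~\eqref{block} plus
\begin{equation}
-\frac{qM}{2}+N\sum_{i;\ c_i=0}\mathbf 1[r_i<M/2].
\end{equation}
The last term accounts for the one block that contains the periodic boundary.

Set $c_0=0$, and let $\pi(c)$ be the partition of $\{0,1,\dots,q\}$ into classes with equal labels. Each block evolution then has the form
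\begin{equation}
\sum_c e^{-iMt\sum_ic_i}\,\ket{c}\bra{c}\otimes \mathcal W_{\pi(c)},
\end{equation}
with $M/2$ for $M$ in the case of $U_{12}$. The phase is a product of one-qubit gates, as in the electric-field circuit of Ref.~\cite{GPL}. There are at most $(q+1)!$ unitaries $\mathcal W_\pi$, and each acts on at most $qm$ qubits.

List the partitions so that finer ones come before coarser ones. Define unitaries $\mathcal W'_\pi$ recursively, by requiring that applying $\mathcal W'_\sigma$ in this order, for all $\sigma$ that refine or equal $\pi$, gives $\mathcal W_\pi$. It remains to apply each $\mathcal W'_\sigma$ on the condition that the labels agree within every class of $\sigma$. This is done as follows.
\begin{enumerate}
\item In each class not containing $0$, add one label bitwise to the others with CNOT gates. The condition now says that a fixed set of qubits is zero.
\item Write the condition into a clean ancilla by (b), borrowing one low-order qubit.
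\item Apply $\mathcal W'_\sigma$ controlled on the ancilla, by (a).
\item Reverse the first two steps.
\end{enumerate}
The product $U_1U_{12}^\dagger U_2$ is thereby implemented exactly, on $q\Gamma+1$ qubits, with
\begin{equation}
O\big((q+1)!\,(q\Gamma+M^{2q})\big) \label{cost}
\end{equation}
gates. The implied constant here is absolute.

\section{Gate counts}\label{sec:counts}

A circuit $\mathcal C$ implements $U$ with error $\epsilon$ if $\|\mathcal C(\psi\otimes\ket0)-U\psi\otimes\ket0\|\le\epsilon$ for every unit vector $\psi$, where $\ket0$ is the state of the ancillas.

\begin{theorem}\label{thm:upper}
Fix $q$, $\Delta_a$, $\Delta_b$, $V$ and $F\neq0$. For all $\Gamma\ge2$, all real $t$ and all $0<\epsilon<1$, there is a circuit on $q\Gamma+1$ qubits that implements $U(t)$ with error $\epsilon$ and has the size given in Eq.~\eqref{main}.
\end{theorem}

\begin{proof}
Let $M\ge4$ be the smallest power of two for which the right side of Eq.~\eqref{three} is at most $\epsilon$. The condition $cM\ln M\ge\ln C+(q+1)L$ suffices, so $M=O(L/\ln L)$. If $M\le N$, use Theorem~\ref{thm:three} and Eq.~\eqref{cost}. If $M>N$, apply (a) to $U(t)$ itself, at cost $O(N^{2q})\le O(M^{2q})$.
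\end{proof}

Finding the gates requires exponentiating and decomposing a bounded number of matrices of dimension $O(M^q)$, with $O(\Gamma+L)$ bits of precision. The classical preprocessing is therefore polynomial in $\Gamma$ and $L$.

Table~\ref{tab} compares the methods. When $t$ and $1/\epsilon$ are fixed positive powers of $N$, every earlier entry is exponential in $\Gamma$, while Eq.~\eqref{main} is $O(\Gamma^{2q})$.

\begin{table}[h]
\caption{Resources for a fixed number $q\ge2$ of particles, at fixed couplings and $t\ge1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Qubits & Gates\\ \hline
Trotter circuits, $q=2$ \cite{GPL} & $2\Gamma$ & $\Omega(Nt/\delta t)$\\
Lattice algorithm after Jordan-Wigner \cite{HHKL} & $\Omega(N)$ & $Nt\,\mathrm{polylog}(Nt/\epsilon)$\\
Interaction picture, binary encoding \cite{LW,BBMN} & $\mathrm{polylog}(Nt/\epsilon)$ & $t\,\mathrm{polylog}(Nt/\epsilon)$\\
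Direct synthesis \cite{SBM} & $q\Gamma$ & $O(N^{2q})$\\
Quadratic Hamiltonians, $V=0$ only \cite{AA,GSS} & $\Omega(N)$ & $\mathrm{poly}(N)$\\
Theorem~\ref{thm:upper} & $q\Gamma+1$ & $O\big(\Gamma+(L/\ln L)^{2q}\big)$
\end{tabular}
\end{ruledtabular}
\end{table}

With equal hoppings and $V=0$, evolution on the infinite chain is periodic in time. One might hope for a circuit whose size does not grow with $t$ at all. An arbitrarily weak interaction rules this out.

\begin{theorem}\label{thm:lower}
Let $q=2$, $F=1$ and $\Delta_a=\Delta_b=4\tau$, with $0<\tau\le1/6$ and $0<V\le1/4$. Let $\epsilon\le\tau^2/4$. If $T\ge C$ and $N\ge C\ln T$, there is a time $t\in[0,T]$ at which every circuit that implements $U(t)$ with error $\epsilon$, with any number of ancillas, has at least
\begin{equation}
c\Big[\Gamma+\frac{\ln T}{(\ln\ln T)^2}\Big]
\end{equation}
gates.
\end{theorem}

The reason is a sequence of widely separated energy scales, derived in Appendix~\ref{app:levels}.

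\begin{lemma}\label{lem:levels}
For the couplings of Theorem~\ref{thm:lower}, the two-particle Hamiltonian on the infinite chain has normalized eigenvectors $\psi_n$, $n\ge1$, with eigenvalues $E_n$ such that
\begin{equation}
\frac12\,\frac{V\tau^{4n}}{[(2n)!]^2}\le E_n\le23\,\frac{V\tau^{4n}}{[(2n)!]^2},\qquad
\|e^{(|X_1|+|X_2|)/2}\psi_n\|\le\frac{C}{E_n}. \label{levels}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $g$ gates suffice for every $t\in[0,T]$.

Let $x$ and $y$ differ by one hop of one particle from site $2^\beta-1$ to site $2^\beta$, where $0\le\beta<\Gamma$. This hop flips bit $\beta$ of its register. The hopping and interaction together have norm at most $4\tau+V<1$. In the interaction picture with respect to the field, the first-order amplitude has modulus $2\tau|\sin(t/2)|$ and the remainder is at most $t^2/2$. At $t=\tau$ this gives $|\bra{y}U(t)\ket{x}|>\tau^2/4$. The circuit must therefore touch all $2\Gamma$ qubits, so $g\ge\Gamma$.

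Let $K$ be the largest $n$ with $E_n\ge5/T$. Equation~\eqref{levels} gives $K\ge c\ln T/\ln\ln T$ and $E_{n+1}\le E_n/3$. For $a\in\{0,1\}^K$ put
\[
t_a=\pi\sum_{n=1}^Ka_n/E_n\in[0,T].
\]
If $n$ is the largest index at which $a$ and $a'$ differ, then $E_n|t_a-t_{a'}|\in[\pi/2,3\pi/2]$. Hence $|e^{-iE_nt_a}-e^{-iE_nt_{a'}}|\ge\sqrt2$.

Truncate $\psi_n$ to $|l_1|,|l_2|\le N/4$, translate both particles by $N/2$, and normalize. By Eq.~\eqref{levels}, the resulting state $\phi_n$ on the ring obeys $\|(H-N-E_n)\phi_n\|\le CTe^{-N/8}$ for $n\le K$. Up to time $T$ it evolves as an eigenvector with error $CT^2e^{-N/8}$, which is below $1/5$ under our assumptions. Thus the $2^K$ unitaries $e^{iNt_a}U(t_a)$ are at mutual distance at least $1$.

We finish with the usual counting argument. Each of these unitaries has a circuit of $g$ gates with error at most $1/4$, since a global phase can be absorbed into a gate. The circuit involves at most $2\Gamma+2g\le4g$ qubits. Replace each gate by the nearest element of a $1/(8g)$-net of $\mathrm U(4)$ with at most $(Cg)^{16}$ elements. The error stays below $1/2$, so different $a$ give different circuits. Therefore $2^K\le[(4g)^2(Cg)^{16}]^g$, and $g\ge cK/\ln K$. Together with $g\ge\Gamma$ this proves the claim.
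\end{proof}

\section{Summary and outlook}\label{sec:summary}

In a static field, the statevector basis representation saves gates as well as qubits. For any fixed number of interacting particles, the full evolution operator of the diatomic chain has a circuit of size linear in $\log N$ and polylogarithmic in $t/\epsilon$, with one ancilla. For two particles the dependence on $N$ is optimal, and the best exponent of $\ln t$ lies between $1$ and $4$. The underlying confinement bound needs no strong field, weak interaction or initial separation.

The results are analytical and asymptotic. The constants in our proofs are large, and we claim no advantage for chains of four or eight sites. Confinement also makes the evolution of a single position-basis state easy to compute classically. The circuit is of use when the input is an arbitrary superposition, for instance inside a larger quantum algorithm.

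Two restrictions remain. The cost grows exponentially with $q$, so the method does not reach finite density. The proof also uses conservation of energy, so it does not cover the ac component allowed in Ref.~\cite{GPL}. A resonant drive restores ballistic motion even for one particle \cite{HH}. Whether a nonresonant drive permits fast-forwarding with interactions is left open.

\appendix

\section{The periodic boundary}\label{app:ring}

We prove Lemma~\ref{lem:ring}. Fix $x$ and put $\ell=\lfloor N/(24q^2)\rfloor\ge1$. Let $\Omega$ be the set of sites within distance $\ell$ of some $x_i$. It has at most $3q\ell\le N/(8q)$ sites. Let $H'$ be $H$ with every bond removed that has an end outside $\Omega$, and let $U'$ be its evolution. Under $U'$, particle $i$ stays in the arc $I_i$ of $\Omega$ that contains $x_i$. We restrict $H'$ to $\bigotimes_i\ell^2(I_i)$.

Choose a site $p\notin\Omega$. Use the coordinate $\xi=l$ for $l<p$ and $\xi=l-N$ for $l>p$, so that each $I_i$ is an interval of integers. Let $X_A$ be the sum of these coordinates over $A$, and let $n_A$ count the particles of $A$ with $\xi<0$. Then
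\begin{equation}
H'_A=X_A+Nn_A+K_A,\qquad\|e^{sX_A}K_Ae^{-sX_A}\|\le\kappa_0e^{|s|}\le N/8\quad(|s|\le\mu),
\end{equation}
where $K_A$ contains the hopping and the interaction. We remove the term $Nn_A$ by subtracting a function of $H'_A$.

The spectrum of $X_A$ lies within $N/8$ of its value $a$ at $x$. Let $\gamma_n$ be the circle of radius $N/2$ around $a+nN$. For $\zeta\in\gamma_n$ and $|s|\le\mu$,
\begin{equation}
\|(\zeta-X_A-Nn_A)^{-1}\|\le\frac{8}{3N},\qquad\|e^{sX_A}(\zeta-H'_A)^{-1}e^{-sX_A}\|\le\frac4N ,
\end{equation}
the second bound by a Neumann series. Let $\Pi_n$ and $\Pi^0_n$ be the spectral projectors of $H'_A$ and of $X_A+Nn_A$ inside $\gamma_n$. The latter projects onto $n_A=n$. Integrating the resolvent identity around $\gamma_n$ gives
\begin{equation}
\|e^{sX_A}(\Pi_n-\Pi_n^0)e^{-sX_A}\|\le\frac N2\cdot\frac{8}{3N}\cdot\kappa_0e^{|s|}\cdot\frac4N=\frac{16\kappa_0e^{|s|}}{3N}.
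\end{equation}
Define
\begin{equation}
G_A=H'_A-N\sum_{n=1}^qn\,\Pi_n=X_A+K_A-N\sum_{n=1}^qn\,(\Pi_n-\Pi_n^0).
\end{equation}
This operator is Hermitian, acts only on $A$, and commutes with $H'_A$. It satisfies Eq.~\eqref{hyp} with $\kappa=7q^2\kappa_0$. In the coordinate $\xi$ we have $D\ge d$, so Lemma~\ref{lem:key} gives
\begin{equation}
|\bra{y}U'(s)\ket{x}|\le C(1+|t|)^{q-1}\exp[Ce^\mu-\mu\,d(x,y)/2],\qquad|s|\le|t|. \label{Uprime}
\end{equation}
For $y$ outside $\prod_iI_i$ the left side is zero.

It remains to restore the removed bonds. A configuration in $\prod_iI_i$ is annihilated by $H-H'$ unless one of its particles sits at an end of an arc. Such a configuration has $d(x,y)\ge\ell$, and there are at most $N^q$ of them. Duhamel's formula and Eq.~\eqref{Uprime} give
\begin{equation}
\|(U(t)-U'(t))\ket{x}\|\le C(1+|t|)^qN^q\exp[Ce^\mu-\mu\ell/2].
\end{equation}
Since $\ell\ge N/(48q^2)$, $\mu\ge1$ and $d(x,y)\le N$, we have $N^qe^{-\mu\ell/2}\le Ce^{-\mu d(x,y)/(192q^2)}$ for every $y$. Adding Eq.~\eqref{Uprime} proves Eq.~\eqref{ring}.

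\section{Two-particle levels near the Wannier-Stark ladder}\label{app:levels}

We prove Lemma~\ref{lem:levels}. On $\ell^2(\mathbb Z^2)$ write $H=H_0+VQ$ with $Q=\delta_{12}$. The one-particle Hamiltonian has the orthonormal eigenbasis $\varphi_m(l)=J_{l-m}(2\tau)$, with eigenvalues $m\in\mathbb Z$, where $J_n$ is the Bessel function \cite{Har}. Let $P$ project onto the kernel of $H_0$, which is spanned by the vectors $\varphi_m\otimes\varphi_{-m}$.

{\em Singular values of $QP$.} The matrix elements of $QP$ are $J_{l-m}(2\tau)J_{l+m}(2\tau)$. The generating function $\sum_nJ_n(z)e^{in\alpha}=e^{iz\sin\alpha}$ gives
\begin{equation}
\sum_{l,m}J_{l-m}(2\tau)J_{l+m}(2\tau)e^{il\theta+im\phi}=\cos\!\Big(4\tau\sin\frac\theta2\cos\frac\phi2\Big)=\sum_{j\ge0}d_ju^jv^j ,\qquad d_j=\frac{(-16\tau^2)^j}{(2j)!},
\end{equation}
with $u=\sin^2(\theta/2)$ and $v=\cos^2(\phi/2)$. For uniform angles, both variables have the arcsine distribution on $[0,1]$. The singular values $s_0\ge s_1\ge\cdots$ of $QP$ are therefore those of the compact operator $\mathcal K=\sum_jd_j\ket{u^j}\bra{u^j}$ on $L^2$ of that distribution.

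The product $s_0\cdots s_{n-1}$ is the norm of the exterior power $\wedge^n\mathcal K$. Expand this power into rank-one terms labeled by $j_1>\dots>j_n\ge0$, and write $j_i=\nu_i+n-i$ for a partition $\nu$. The term with $\nu=\emptyset$ has norm $\prod_{j<n}|d_j|p_j$. Here $p_j$ is the squared norm of the monic orthogonal polynomial of degree $j$. These are shifted Chebyshev polynomials, so $p_j=2\cdot16^{-j}$ for $j\ge1$.

For general $\nu$, the wedge product of monomials is the one for $\nu=\emptyset$ multiplied by the Schur polynomial of shape $\nu$. This polynomial has nonnegative coefficients. By the hook-content formula \cite{Mac}, it is bounded on $[0,1]^n$ by $\prod_{\Box\in\nu}(n+c_\Box)/h_\Box$, where $c_\Box$ and $h_\Box$ are the content and hook length of a box. Each box also contributes a factor $|d_k/d_{k-1}|\le8\tau^2/k^2$ to the coefficient, with $k=n+c_\Box$. Relative to the first term, the term $\nu$ thus has norm at most $(8\tau^2)^{|\nu|}\prod_\Box h_\Box^{-2}$.

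The hook-length formula gives $\sum_{|\nu|=k}\prod_\Box h_\Box^{-2}=1/k!$. All terms with $\nu\ne\emptyset$ together therefore have relative norm at most $e^{8\tau^2}-1<1/4$. Dividing the estimates for $n+1$ and $n$, we find
\begin{equation}
\frac35\cdot\frac{2\tau^{2n}}{(2n)!}\le s_n\le\frac53\cdot\frac{2\tau^{2n}}{(2n)!}\qquad(n\ge1). \label{sn}
\end{equation}

{\em Eigenvalues.} We use the Feshbach reduction. For $E\in[0,1/2]$ let $\mathcal R$ be the inverse of $H_0-E$ on the range of $1-P$, extended by zero. Then $\|\mathcal R\|\le2$, so $\mathcal A=(1+VQ\mathcal RQ)^{-1}$ satisfies $2/3\le\mathcal A\le2$. By the min-max principle, the $(n+1)$-th largest eigenvalue $\lambda_n(E)$ of $VPQ\mathcal AQP$ lies in
\[
[\,2Vs_n^2/3,\ 2Vs_n^2\,]\subset(0,1/2].
\]
It is continuous in $E$, so there is a point $E_n$ with $\lambda_n(E_n)=E_n$.

Let $\chi=P\chi$ be a corresponding eigenvector, and put $f=\mathcal AQ\chi$ and $\psi=\chi-V\mathcal Rf$. Then $Q\psi=f$ and $VPf=E_n\chi$. Hence
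\[
(H_0-E_n)\psi=-E_n\chi-V(1-P)f=-VQ\psi .
\]
Since $P\psi=\chi\neq0$, the number $E_n$ is an eigenvalue of $H$. Equation~\eqref{sn} now gives the first part of Eq.~\eqref{levels}.

{\em Decay.} Normalize $\psi$, and let $\alpha_k$ be the norm of its part with $l_1+l_2=k$. The eigenvalue equation gives $(|k|-\frac34)\alpha_k\le\frac13(\alpha_{k-1}+\alpha_{k+1})$. For $|k|\ge3$ this implies $\alpha_k\le e^{-1}\max(\alpha_{k-1},\alpha_{k+1})$. Taking suprema over tails and iterating yields $\alpha_k\le e^{2-|k|}$. In particular $|\psi(l,l)|\le e^{2-2|l|}$, so $Q\psi$ has norm at most $C$ in the space with weight $e^{(|l_1|+|l_2|)/2}$.

Finally, $\psi=-V(H_0-E_n)^{-1}Q\psi$. The change to the basis $\varphi_{m_1}\otimes\varphi_{m_2}$ and its inverse are convolutions with Bessel sequences. They are bounded in the weighted space because $\sum_n|J_n(2\tau)|e^{|n|/2}<\infty$. In that basis $(H_0-E_n)^{-1}$ is diagonal, with entries of modulus at most $1/E_n$. This proves the second part of Eq.~\eqref{levels}.

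\end{document}
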